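\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\PP{\mathbf{P}}
\def\CC{\mathbb{C}}
\def\OO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\E{\mathcal{E}}
\def\cS{\mathcal{S}}
\def\cV{\mathcal{V}}
\def\cN{\mathcal{N}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\mm{\overline{\mathcal{M}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{\bf On the non-degeneracy of Koszul divisors of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The subject of this paper is the transversality hypothesis in Farkas's construction of Koszul divisors on $\mm_g$. We prove two unconditional statements, valid for all values of the two parameters of that construction. The first (Theorem \ref{corank}) is an explicit bound on the generic corank of the Koszul map. The second (Theorems \ref{twist} and \ref{class}) says that the hypothesis always holds after twisting by a non-trivial torsion point. This gives actual Koszul divisors of every order on the moduli spaces of curves with a level structure.

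We work over $\CC$. For integers $s\geq 1$ and $i\geq 0$ put
$$r:=2s+si+i,\qquad g:=rs+s,\qquad d:=rs+r,$$
so that $\rho(g,r,d)=0$. Let $\sigma:\mathfrak G^r_d\to\cM_g$ be the stack of pairs $[C,L]$ with $L\in W^r_d(C)$, and let $M_L$ be the kernel of $H^0(L)\otimes\OO_C\to L$. Farkas \cite{F2} considers the morphism $\phi:\cA\to\cB$ given on fibres by the restriction map
$$H^0\bigl(\PP^r,\wedge^iM_{\PP^r}(2)\bigr)\longrightarrow H^0\bigl(C,\wedge^iM_L\otimes L^{\otimes 2}\bigr).$$
Both bundles have rank $(i+1)\binom{r+2}{i+2}$, the kernel is $K_{i+1,1}(C,L)$ and the cokernel is $K_{i,2}(C,L)$. Theorem 1.1 of \cite{F2} computes the virtual class $Z_{g,i}:=\sigma_*c_1(\cB-\cA)$ and shows that its slope is less than $6+12/(g+1)$ for $s\geq 2$. This class is that of an actual divisor provided $\phi$ is generically non-degenerate.

Non-degeneracy is expected in all cases (see \cite{AF}). For $s=1$ it is Voisin's theorem on Green's Conjecture in odd genus \cite{V2}. For $i=0$ it is \cite[Theorem 1.5]{F2}, which extends the genus $10$ case of \cite{FP}. The cases $(s,i)=(2,1),(2,2)$ were checked by computer in \cite{F1}. Bakker and Grushevsky \cite{BG} have since shown that the slope of $\mm_g$ tends to $0$, by a volume estimate which says nothing about $\phi$.

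\begin{theorem}\label{corank}
Let $C$ be a general curve of genus $g$. For every $L\in W^r_d(C)$, the corank of $\phi$ at $[C,L]$ is at most
$$\kappa(s,i):=\binom{r+s+1}{i+2}-2\binom{r+1}{i+2}-\binom s2\binom{si+i-1}{si},$$
where the last binomial coefficient is $1$ for $i=0$. In particular, for all $s$ and $i$,
$$\frac{\dim K_{i,2}(C,L)}{\rank(\cA)}\leq\frac1{i+1}\cdot\frac s{s+1}\Bigl(\bigl(1+\tfrac1s\bigr)^s-2\Bigr)<\frac3{4(i+1)}.$$
\end{theorem}

Thus $\rank(\phi)/\rank(\cA)$ tends to $1$ as $i\to\infty$, uniformly in $s$. For $s=2$, that is, in genus $6i+10$, the proportion of the rank that can be lost is at most $1/(6i+6)$. Moreover $\kappa(1,i)=\kappa(s,0)=0$. So Voisin's theorem in odd genus and Farkas's theorem for $i=0$ are the two edge cases of a single inequality, and the proof uses neither of them.

Theorem \ref{corank} falls short of the expected statement. We do not prove that $\phi$ is non-degenerate when $s\geq2$ and $i\geq1$, and we obtain no new counterexample to the Slope Conjecture. The full statement does hold after a twist. For $\eta\in\mathrm{Pic}^0(C)$ non-trivial, the counterpart of $\phi$ is the Koszul differential
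$$\phi_\eta:\wedge^{i+1}H^0(L)\otimes H^0(L\otimes\eta)\longrightarrow H^0\bigl(\wedge^iM_L\otimes L^{\otimes2}\otimes\eta\bigr).$$

\begin{theorem}\label{twist}
Fix $\ell\geq2$ and let $C$ be a general curve of genus $g$. For every $L\in W^r_d(C)$, every $\eta\in\mathrm{Pic}^0(C)$ of order $\ell$ and all $0\leq j\leq r$,
$$h^0\bigl(C,\wedge^jM_L\otimes L\otimes\eta\bigr)=\binom rj(s+1)\max\{0,\,i+1-j\}.$$
In particular $\phi_\eta$ is an isomorphism.
\end{theorem}

For a \emph{general} twist in place of a torsion point, vanishing statements of this kind are due to Farkas, Musta\c t\u a and Popa \cite{FMP} for canonical curves, and to Farkas and Larson \cite{FLa} for Brill--Noether curves.

We record the resulting divisor class in level $2$. Let $\pi:\widetilde\cR_g\to\mm_g$ be the moduli stack of Prym curves whose stable model is irreducible with at most one node, so that $\pi^*\delta_0=\delta_0'+\delta_0''+2\delta_0^{\rm ram}$ (see \cite{FLu}). Let $N$ be the number of $\mathfrak g^r_d$'s on a general curve, and let $GP$ be the Gieseker--Petri class of \cite[Theorem 1.6]{F2}.

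\begin{theorem}\label{class}
For all $s\geq1$ and $i\geq0$, the condition that $H^0(\wedge^{i+1}M_L\otimes L\otimes\eta)\neq0$ for some $L\in W^r_d(C)$ defines an effective divisor on $\widetilde\cR_g$, of class
$$\pi^*\Bigl(Z_{g,i}+\frac1{i+1}\binom ri(GP-N\lambda)\Bigr)+\frac N4\binom r{i+1}\delta_0^{\rm ram}.$$
\end{theorem}

For $s=1$ this is the divisor used by Farkas and Ludwig \cite{FLu} in odd genus. The first other case is $g=10$, where the class is $14\bigl(90\lambda-13(\delta_0'+\delta_0'')-23\delta_0^{\rm ram}\bigr)$.

To prove Theorem \ref{corank} we specialize to rational curves obtained by gluing $g$ pairs of points $e-1$ and $e$. Their syzygies come from sections of a vector bundle on $\PP^{i+2}$, and this accounts for the first two terms of $\kappa(s,i)$ (Sections 2 and 3). These curves behave like sections of $K3$ surfaces, where $\phi$ is already degenerate for $s=2$, $i=0$ (see \cite{V1}, \cite{FP}). The third term comes from moving the nodes (Section 4). Theorems \ref{twist} and \ref{class} are proved in Section 5 by a separate and simpler degeneration.

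Several ingredients have precedents. Singular rational curves were used for Green's Conjecture in \cite{AFPRW}. The reduction to exterior powers of a bundle on projective space is in the spirit of \cite{AFPRW} and \cite{K}. The description by residues in Proposition \ref{ident} is dual to known integral formulas for quasi-invariants and for the extended Catalan arrangement \cite{BM}, \cite{SY}. For discrete Wronskians see \cite{MTV}.

\section{A vector bundle on the space of polynomials}

We write $P_n$ for the space of polynomials in $t$ of degree at most $n$. For $k\geq1$ let $\PP^k$ be the space of lines in $P_k$. For $X\in P_k$ put
$$\Pi_X:=X(t)X(t-1)\cdots X(t-s),\qquad \Pi^-_X:=X(t)X(t-1)\cdots X(t-s+1).$$
With $A_k:=P_{(s+1)k-2}$ and $B_k:=P_{sk}$, we define a sheaf $\E_k$ on $\PP^k$ by the complex
\begin{equation}\label{complex}
0\longrightarrow\OO(-s-1)\longrightarrow B_k\otimes\OO(-1)\longrightarrow A_k\otimes\OO\longrightarrow\E_k\longrightarrow0.
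\end{equation}
At the point $X$ the first map is given by $\Pi_X^-$. The second sends $h$ to $p:=h(t)X(t-s)-h(t-1)X(t)$, which lies in $A_k$ because the two top coefficients cancel. Equivalently,
\begin{equation}\label{difference}
\frac p{\Pi_X}=u(t)-u(t-1),\qquad\text{where } u=\frac h{\Pi_X^-}.
\end{equation}
A periodic rational function is constant, so \eqref{complex} is exact on every fibre. Hence $\E_k$ is a vector bundle of rank $k-1$ with determinant $\OO(s(k-1))$.

\begin{lemma}\label{cohom}
{\rm (1)} The map $\wedge^cA_k\to H^0(\wedge^c\E_k)$ is injective for $0\leq c\leq k-1$.

{\rm (2)} For $k\geq2$, the bundle $(\wedge^{k-2}\E_k)(s-2)$ has no higher cohomology.
\end{lemma}

\begin{proof}
Let $\cS$ be the kernel of $A_k\otimes\OO\to\E_k$. There are exact sequences
$$0\to\Sym^c\cS\to\cdots\to\wedge^{c-1}A_k\otimes\cS\to\wedge^cA_k\otimes\OO\to\wedge^c\E_k\to0,$$
$$0\to\Sym^{j-1}B_k\otimes\OO(-j-s)\to\Sym^jB_k\otimes\OO(-j)\to\Sym^j\cS\to0.$$
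The second gives $H^{j-1}(\Sym^j\cS)=0$ for $1\leq j\leq k-1$, and then the first gives (1).

For $0\leq j\leq k-2$, the line bundles $\OO(-j-2)$ and $\OO(s-2-j)$ have degree at least $-k$. So $(\Sym^j\cS)(s-2)$ has no higher cohomology, and (2) follows.
\end{proof}

From now on $k:=i+2$ unless stated otherwise, so that $r+2=(s+1)k$. The wedge product identifies $(\wedge^i\E_k)(s-2)$ with $\E_k^\vee(r-k)$. By Lemma \ref{cohom} and the dual of \eqref{complex},
\begin{equation}\label{dimension}
\begin{aligned}
h^0\bigl(\E_k^\vee(r-k)\bigr)&=(r+1)\binom rk-(sk+1)\binom{r+1}k+\binom{r+s+1}k\\
&=\binom{r+s+1}k-2\binom{r+1}k,
\end{aligned}
\end{equation}
where we used $(r+1)\binom rk=(sk-1)\binom{r+1}k$.

We now interpret these sections as syzygies. Put $H:=P_{r+s}$. For $x\in\CC$ let $\iota_x$ be the contraction of $\wedge^\bullet H$ with evaluation at $x$. We regard $\tau\in\wedge^{k-1}H\otimes H$ as a polynomial $\tau(x)$ of degree at most $r+s$ with values in $\wedge^{k-1}H$, and set
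$$q_\tau(x,y):=\iota_x\tau(y)+\iota_y\tau(x).$$
The space $\wedge^kH$ embeds by $\xi\mapsto\iota_x\xi$, and $q_\tau=0$ on its image. Define
$$K:=\bigl\{\tau:\ q_\tau(x,x+b)=0\text{ for all }x\text{ and }b=0,\ldots,s\bigr\}\big/\wedge^kH.$$
For $X=\prod_{j=1}^k(t-x_j)$ we write $\mathsf V:=\prod_{j<l}(x_j-x_l)$ and
$$p_{jl}:=\Pi_X\cdot\Bigl(\frac1{t-x_j}-\frac1{t-x_l}\Bigr)\in A_k.$$

\begin{proposition}\label{ident}
There is an isomorphism $K\cong H^0(\E_k^\vee(r-k))$. If $\tau$ corresponds to $\mu$, then $q_\tau(x_1,x_2)$, viewed as an alternating polynomial in $x_3,\ldots,x_k$, equals $\mathsf V\cdot\mu(p_{12})$.
\end{proposition}

\begin{proof}
View $\tau(x_1)$ as an alternating polynomial in $x_2,\ldots,x_k$. The condition $q_\tau(x,x)=0$ says that it equals $\mathsf V F_1$, where $F_1$ is symmetric in $x_2,\ldots,x_k$ and has degree at most $r+s-k+1$ in each variable. Let $F_j$ be obtained from $F_1$ by exchanging $x_1$ and $x_j$. Then $q_\tau(x_1,x_2)=\mathsf V(F_1-F_2)$. So $K$ is the space of such tuples $(F_1,\ldots,F_k)$ satisfying
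\begin{equation}\label{walls}
F_j=F_l\quad\text{on the hyperplanes }x_j-x_l=b,\qquad b\in\mathbb Z,\ |b|\leq s,
\end{equation}
modulo the tuples with all entries equal.

A section of $\E_k^\vee(r-k)$ is a linear form $\mu$ on $A_k$ which kills the image of $B_k$, and whose coefficients are symmetric polynomials of degree at most $r-k$ in each $x_j$. For general $(x_1,\ldots,x_k)$ put
$$\Res_j(p):=\sum_{c=0}^s\Res_{t=x_j+c}\frac{p}{\Pi_X}\,dt.$$
These forms add up to zero, and they kill the image of $B_k$ by \eqref{difference}. Evaluating them on the $p_{jl}$ shows that they identify the general fibre of $\E_k$ with the vectors in $\CC^k$ of sum zero.

Given $(F_j)$, set $\mu:=\sum_jF_j\Res_j$. The only possible poles are the hyperplanes in \eqref{walls}. Along such a hyperplane $\Res_j$ has at most a simple pole and $\Res_j+\Res_l$ is regular, so $\mu$ is polynomial. As $x_1\to\infty$ we have $\Res_j=O(x_1^{-s-1})$ for $j\neq1$, hence also for $j=1$. So $\mu$ has degree at most $r-k$ in each variable.

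Conversely, given $\mu$, set $F_j:=\frac1k\sum_l\mu(p_{jl})$, so that $F_j-F_l=\mu(p_{jl})$. The degree bound holds because $p_{jl}$ has degree at most $s+1$ in each variable. If $x_l=x_j+b$ with $0\leq b\leq s$, then $p_{jl}$ satisfies \eqref{difference} with $u=\sum_{c=0}^{b-1}(t-x_j-c)^{-1}$. This gives \eqref{walls}. The two constructions are inverse to each other at a general point.
\end{proof}

The syzygies which survive the deformation of Section 4 will lie in
$$K^\circ:=\bigl\{\tau\in K:\ \partial_xq_\tau(a,b)=0\text{ for all integers }0\leq a<b\leq s-1\bigr\}.$$

\begin{proposition}\label{codim}
One has $\dim K^\circ\leq\kappa(s,i)$.
\end{proposition}

\begin{proof}
By \eqref{dimension} we must show that $K^\circ$ has codimension at least $\binom s2\binom{si+i-1}{si}$ in $K$. We may assume $s\geq2$.

Fix $a<b$, and let $\Lambda_{ab}\cong\PP^i$ be the space of polynomials $X=(t-a)(t-b)Y$ with $Y\in P_i$. The section of $\E_k$ defined by $p_{12}$ vanishes when $x_2-x_1=b-a$. Let $\gamma$ be its derivative with respect to $x_1$ at $(a,b,x_3,\ldots,x_k)$. By Proposition \ref{ident}, $\partial_xq_\tau(a,b)=0$ if and only if $\mu(\gamma)=0$ along $\Lambda_{ab}$.

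Take $x_3,\ldots,x_k$ general. The form $(x_1-x_2+b-a)\Res_1$ is regular near this point and takes the value $1$ on $\gamma$, so $\gamma\neq0$. The forms $\Res_3,\ldots,\Res_k$ are regular there and kill $\gamma$.

We claim that $H^0(\wedge^i\E_k)$ has a subspace $U_{ab}$ of dimension $\binom{si+i-1}{si}$ on which the wedge product with $\gamma$ along $\Lambda_{ab}$ is injective. For $i=0$ take the constants. For $i\geq1$, multiplication by $\Phi:=\Pi_{(t-a)(t-b)}$ maps $A_i$ to $A_k$, and by \eqref{difference} it induces a map $\E_i\to\E_k|_{\Lambda_{ab}}$. This map preserves $\Res_3,\ldots,\Res_k$. So at a general point it is injective, and its image, of dimension $i-1$, does not contain $\gamma$. Choose $p_0\in A_k$ which at that point spans $\E_k$ together with $\E_i$ and $\gamma$. For $\alpha\in\wedge^{i-1}A_i$, the product $\Phi(\alpha)\wedge p_0\wedge\gamma$ vanishes along $\Lambda_{ab}$ only if $\alpha$ maps to zero in $H^0(\wedge^{i-1}\E_i)$. By Lemma \ref{cohom} this forces $\alpha=0$. So the sections $\Phi(\alpha)\wedge p_0$ form the required space.

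Multiply $U_{ab}$ by $\prod X(c)$, where $c$ runs over $\{0,\ldots,s-1\}\setminus\{a,b\}$. This is a form of degree $s-2$ on $\PP^k$ which is non-zero on $\Lambda_{ab}$ and vanishes on every other $\Lambda_{a'b'}$. We obtain $\binom s2$ subspaces of $H^0\bigl((\wedge^i\E_k)(s-2)\bigr)\cong K$ whose sum is direct and meets $K^\circ$ only in $0$.
\end{proof}

\section{Syzygies of rational nodal curves}

The discrete Wronskian of polynomials $f_1,\ldots,f_n$ is
$$[f_1,\ldots,f_n](t):=\det\bigl(f_a(t+b-1)\bigr)_{1\leq a,b\leq n}.$$
If the $f_a$ have distinct degrees, it is non-zero of degree $\sum\deg f_a-\binom n2$. It therefore defines a morphism from the Grassmannian $G(s,H)$ to $\PP^g$. This morphism is a linear projection in the Pl\"ucker embedding and both varieties have dimension $g$, so it is finite and surjective.

Fix a general subspace $W=\langle w_1,\ldots,w_s\rangle\subset H$, and put $\Delta:=[w_1,\ldots,w_s]$ and $V:=H/W$. The morphism above is \'etale at $W$. The polynomial $\Delta$ has $g$ simple roots, none equal to $0$ and no two differing by $1$. The letters $e$ and $e'$ will denote these roots. Let $C_0$ be the nodal curve of genus $g$ obtained from $\PP^1$ by identifying $e-1$ with $e$ for each $e$.

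Let $H_t\subset H$ be the space of polynomials vanishing at $t,\ldots,t+s-1$, and let $\pi_t$ be the projection of $H$ onto $H_t$ with kernel $W$. We also regard $\pi_t$ as a map $V\to H$. By Cramer's rule,
$$\pi_t=\pi_\infty+\sum_e\frac{R_e}{t-e},\qquad R_e\in\Hom(V,W).$$
Define $v(t)\in V^\vee$ by $v(t)(f):=[w_1,\ldots,w_s,f](t)$. Let $w(t)\in W$ be the cofactor vector which vanishes at $t+1,\ldots,t+s-1$ and takes the value $\Delta(t+1)$ at $t+s$. Since $\pi_tf$ takes the value $v(t)(f)/\Delta(t)$ at $t+s$, we find
\begin{equation}\label{omega}
\Omega(t):=\pi_{t+1}-\pi_t=-\frac{w(t)\otimes v(t)}{\Delta(t)\Delta(t+1)}.
\end{equation}

If $v(t)$ or $w(t)$ vanished, we would have $\Delta(t)=\Delta(t+1)=0$. So neither ever vanishes. Moreover $v$ has degree exactly $r(s+1)=d$. Taking residues in \eqref{omega} shows that $R_e$ has rank one and that $v(e-1)$ is proportional to $v(e)$. Thus $v$ defines a morphism $C_0\to\PP^r$, given by a line bundle $L$ of degree $d$ and a subspace $V\subset H^0(L)$. Let $M$ be the kernel of $V\otimes\OO_{C_0}\to L$. By \eqref{omega}, $\pi_t$ and $\pi_{t+1}$ agree on the fibre $M_t$.

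\begin{proposition}\label{lift}
Let $k\geq1$ be arbitrary and let $\bar\tau\in H^0(C_0,\wedge^{k-1}M\otimes L)$. There are $\tau\in\wedge^{k-1}H\otimes H$ mapping to $\bar\tau$, and a polynomial $\xi(t)$ with values in $\wedge^kH$, such that:

{\rm (1)} $\iota_{t+b}\,\xi(t)=\tau(t+b)$ for $b=0,\ldots,s$;

{\rm (2)} $\xi(t)$ is congruent modulo $\wedge^kH_t$ to a rational function bounded at $\infty$.

\noindent In particular $q_\tau(t,t+b)=0$ for $b=0,\ldots,s$.
\end{proposition}

\begin{proof}
We use the exact sequence
$$0\longrightarrow\wedge^kM\longrightarrow\wedge^kV\otimes\OO\stackrel{\iota_v}\longrightarrow\wedge^{k-1}M\otimes L\longrightarrow0.$$
Over the affine line, $\bar\tau$ lifts to a polynomial $\bar\xi(t)$ with values in $\wedge^kV$. Since $\bar\tau$ is a section on $C_0$, we have $\bar\xi(e)-\bar\xi(e-1)\in\wedge^kM_e$. As $R_e$ has rank one and kernel $M_e$, the map $\wedge^k\pi_t$ has at most a simple pole at $e$, with residue killing $\wedge^kM_e$. So the right-hand side of
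\begin{equation}\label{recursion}
\xi(t)-\xi(t-1)=\wedge^k\pi_t\bigl(\bar\xi(t)-\bar\xi(t-1)\bigr)
\end{equation}
is a polynomial, and the equation has a polynomial solution $\xi$. After adding a constant we may assume that $\xi$ maps to $\bar\xi$.

Put $\tau(x):=\iota_x\xi(x)$. The right-hand side of \eqref{recursion} lies in $\wedge^kH_t$, so $\iota_x\xi(t)=\iota_x\xi(t-1)$ for $x=t,\ldots,t+s-1$. This proves (1).

Choose a rational lift $\bar\xi_\infty$ of $\bar\tau$ which is regular at $\infty$. Then $\beta:=\bar\xi-\bar\xi_\infty$ takes values in $\wedge^kM_t$, so $\wedge^k\pi_t\,\beta(t)=\wedge^k\pi_{t+1}\,\beta(t)$. Hence $\xi_\infty:=\xi-\wedge^k\pi_t\,\beta$ satisfies
$$\xi_\infty(t)-\xi_\infty(t-1)=\wedge^k\pi_t\bigl(\bar\xi_\infty(t)-\bar\xi_\infty(t-1)\bigr)=O(t^{-2}).$$
So $\xi_\infty$ is bounded at $\infty$, which proves (2). It follows that $\tau(x)=\iota_x\xi_\infty(x)$ has degree at most $r+s$, that is, $\tau\in\wedge^{k-1}H\otimes H$.

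Finally, $v(t)$ is a combination of the evaluations at $t,\ldots,t+s$. By (1), applying $v(t)$ to the last factor of $\tau$ gives $\iota_{v(t)}\xi(t)$. So $\tau$ maps to $\bar\tau$.
\end{proof}

\begin{proposition}\label{petri}
One has $H^0(L)=V$ and $H^0(\omega_{C_0}\otimes L^\vee)=W^\vee$, and the Petri map of $L$ is an isomorphism. Consequently $L$ extends, with $r+1$ sections, to every small deformation of $C_0$.
\end{proposition}

\begin{proof}
The case $k=1$ of Proposition \ref{lift} gives $H^0(L)=V$, hence $h^1(L)=s$. The entries of $\Omega(t)\,dt$ are regular at $\infty$ and have opposite residues at $e-1$ and $e$, so they are sections of $\omega_{C_0}$. By \eqref{omega} we obtain a map $W^\vee\to H^0(\omega_{C_0}\otimes L^\vee)$. Under it, the Petri map sends $\psi\in V\otimes W^\vee=\Hom(W,V)$ to $\mathrm{tr}(\Omega(t)\psi)\,dt$.

Lift $\psi$ to a map $W\to H$, and let $\dot\Delta$ be the derivative of $\Delta$ in this direction. Then $\mathrm{tr}((1-\pi_t)\psi)=\dot\Delta/\Delta$. If $\mathrm{tr}(\Omega\psi)=0$, this function is periodic, hence constant. Since the discrete Wronskian is \'etale at $W$, we get $\psi=0$. The first assertion follows, because $s(r+1)=g$.

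Near $L$, the relative $W^r_d$ is cut out in the relative Picard variety by $g$ equations, whose differentials along the fibre are given by the Petri map. So it is \'etale over the base.
\end{proof}

\section{Moving the nodes}

We return to $k=i+2$. For small $\epsilon$, let $C_\epsilon$ be obtained from $\PP^1$ by identifying $e-1$ with $y_e:=e+\epsilon/e$ for each $e$. Let $L_\epsilon$ be the deformation of $L$ given by Proposition \ref{petri}, and let $M_\epsilon$ be its kernel bundle. We identify $H^0(L_\epsilon)$ with $V$ and $H^0(\omega_{C_\epsilon}\otimes L_\epsilon^\vee)$ with $W^\vee$, holomorphically in $\epsilon$.

\begin{proposition}\label{obstruction}
Suppose that $\bar\tau$ extends to a holomorphic family of sections $\bar\tau_\epsilon\in H^0(\wedge^{k-1}M_\epsilon\otimes L_\epsilon)$. Then the class of the element $\tau$ of Proposition \ref{lift} lies in $K^\circ$.
\end{proposition}

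\begin{proof}
For linear maps $\alpha,\beta,\gamma$, let $D(\alpha;\beta)$ and $D(\alpha;\beta,\gamma)$ be the coefficients of $y$ and of $yz$ in $\wedge^k(\alpha+y\beta+z\gamma)$. If $R$ has rank one, then
\begin{equation}\label{rankone}
\wedge^k(\alpha+yR)=\wedge^k\alpha+yD(\alpha;R)\qquad\text{and}\qquad D(\alpha;R,R)=0.
\end{equation}

The Petri map of $L_\epsilon$ is a differential $\Omega_\epsilon(t)\,dt$ on $C_\epsilon$ with values in $\Hom(V,W)$. It kills $M_{\epsilon,t}$, and $\Omega_0=\Omega$. Let $R_e(\epsilon)$ be its residue at $e-1$, which has rank one. Then $\Omega_\epsilon=\pi^+-\pi^-$, where
$$\pi^+(t):=\pi_\infty+\sum_e\frac{R_e(\epsilon)}{t+1-e},\qquad\pi^-(t):=\pi_\infty+\sum_e\frac{R_e(\epsilon)}{t-y_e}.$$
The map $\wedge^k\pi^+-\wedge^k\pi^-$ kills $\wedge^kM_\epsilon$. Applying it to local lifts of $\bar\tau_\epsilon$ therefore gives a well defined rational function of $t$ with values in $\wedge^kH$. This function is $O(t^{-2})$, so its residues add up to zero.

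Let $\alpha_e^+$ and $\alpha_e^-$ be the constant terms of $\pi^+$ at $e-1$ and of $\pi^-$ at $y_e$. Let $\bar\xi_e(\epsilon)\in\wedge^kV$ lift the value of $\bar\tau_\epsilon$ at the corresponding node, with $\bar\xi_e(0)$ equal to the image of $\xi(e)$. By \eqref{rankone} the residue relation reads
\begin{equation}\label{residues}
\sum_e\bigl(D(\alpha_e^+;R_e(\epsilon))-D(\alpha_e^-;R_e(\epsilon))\bigr)\,\bar\xi_e(\epsilon)=0.
\end{equation}
At $\epsilon=0$, both $\alpha_e^\pm$ equal the constant term $\alpha_e$ of $\pi_t$ at $e$. The coefficient of $\epsilon$ in $\alpha_e^+-\alpha_e^-$ is
$$\sum_{e'\neq e}\frac{1/e-1/e'}{(e-e')^2}R_{e'}=-\frac1{e^2}\sum_{e'\neq e}\Bigl(\frac1{e-e'}+\frac1{e'}\Bigr)R_{e'}=-\frac1{e^2}\Bigl(\alpha_e-\pi_0-\frac{R_e}e\Bigr),$$
where $\pi_0$ is the value of $\pi_t$ at $t=0$. So the coefficient of $\epsilon$ in \eqref{residues} gives
\begin{equation}\label{firstorder}
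\sum_e\frac1{e^2}\,D(\alpha_e;R_e,\alpha_e-\pi_0)\,\xi(e)=0,
\end{equation}
where all maps are now regarded as endomorphisms of $H$.

Put $G(\alpha):=D(\alpha;\alpha-\pi_0)-\wedge^k\alpha$ and
$$\Psi(t):=\bigl(G(\pi_t)-G(\mathrm{id}_H)\bigr)\,\xi(t).$$
By \eqref{rankone}, $G(\pi_t)$ has at most a simple pole at $e$, with residue $D(\alpha_e;R_e,\alpha_e-\pi_0)$. The operator $G(\pi_t)-G(\mathrm{id}_H)$ kills $\wedge^kH_t$, so $\Psi$ is bounded at $\infty$ by Proposition \ref{lift}(2). The residue theorem for $\Psi(t)\,dt/t^2$, together with \eqref{firstorder}, gives $\Psi'(0)=0$.

The derivative of $G$ at $\alpha$ in the direction $\beta$ is $D(\alpha;\beta,\alpha-\pi_0)$, which vanishes at $\alpha=\pi_0$. Hence
$$\bigl(G(\pi_0)-G(\mathrm{id}_H)\bigr)\,\xi'(0)=0.$$
On the summand $\wedge^jW\otimes\wedge^{k-j}H_0$ of $\wedge^kH$, this operator is zero for $j=0$ and is multiplication by $1-j$ for $j\geq1$. So $\xi'(0)$ has no component with $j\geq2$. It follows that $\iota_b\iota_a\xi'(0)=0$ for $0\leq a<b\leq s-1$.

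Differentiate the identity $\iota_{t+a}\xi(t)=\tau(t+a)$ at $t=0$ and apply $\iota_b$. Writing $\iota_a'$ for the derivative of $\iota_x$ at $a$, and using $\iota_b\xi(0)=\tau(b)$, we obtain
$$0=\iota_b\iota_a\xi'(0)=\iota_b\tau'(a)+\iota_a'\tau(b)=\partial_xq_\tau(a,b).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{corank}]
Recall that $K_{i+1,1}(C,L)=H^0(\wedge^{k-1}M_L\otimes L)/\wedge^kH^0(L)$. For small $\epsilon\neq0$, the spaces $H^0(\wedge^{k-1}M_\epsilon\otimes L_\epsilon)\subset\wedge^{k-1}V\otimes V$ have constant dimension. Their limit at $\epsilon=0$ consists of sections to which Proposition \ref{obstruction} applies. Modulo $\wedge^kV$, this limit therefore lies in the image of $K^\circ$. By Proposition \ref{codim},
$$\dim K_{i+1,1}(C_\epsilon,L_\epsilon)\leq\kappa(s,i).$$
By Proposition \ref{petri} and semicontinuity, the same bound holds for some $\mathfrak g^r_d$ on a general smooth curve. It holds for all of them, because only one component of $\mathfrak G^r_d$ dominates $\cM_g$ (see \cite{EH2}).

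For the second assertion, recall that $\rank(\cA)=(i+1)\binom{r+2}k$ and $r+2=(s+1)k$. It remains to note that
$$\binom{r+1}k\Big/\binom{r+2}k=\frac s{s+1}$$
and
$$\binom{r+s+1}k\Big/\binom{r+2}k=\prod_{j=1}^{s-1}\frac{(s+1)k+j}{sk+j}\leq\Bigl(1+\frac1s\Bigr)^{s-1},$$
while $(1+1/s)^s<11/4$ for all $s$.
\end{proof}

\section{Koszul divisors on moduli spaces of level curves}

The proof of Theorem \ref{twist} rests on the following property of cuspidal rational curves.

\begin{lemma}\label{balanced}
Let $V\subset P_d$ be a $\mathfrak g^r_d$ on $\PP^1$ with vanishing sequence at least $(0,2,3,\ldots,r+1)$ at $g$ distinct points $p_1,\ldots,p_g\in\CC$. Then $V$ is base point free, and the kernel $M$ of $V\otimes\OO\to\OO(d)$ is isomorphic to $\OO(-s-1)^{\oplus r}$.
\end{lemma}

\begin{proof}
By the Pl\"ucker formula the total ramification weight is $(r+1)(d-r)=rg$. So the vanishing sequences are exactly the stated ones and there is no other ramification. In particular there are no base points.

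Write $v(t)$ for the vector formed by a basis of $V$, and consider
$$u(t,x):=\det\bigl(v(x),v(t),v'(t),\ldots,v^{(r-1)}(t)\bigr)\Big/\prod_{a=1}^g(t-p_a)^{r-1}.$$
This is a polynomial, of degree at most $r(d-r+1)-(r-1)g=r+s$ in $t$. Thus $u\in H^0(\OO(r+s))\otimes V$, and $u$ defines a map from $V^\vee\otimes\OO$ to the jet bundle $J_{r-1}(\OO(r+s))\cong\OO(s+1)^{\oplus r}$.

Since $u$ vanishes to order exactly $r$ along $x=t$, the polynomials $\partial_t^ju(t,\cdot)$ with $0\leq j\leq r-1$ form a basis of $M_t$ for general $t$. So the map factors through a generic isomorphism $M^\vee\to\OO(s+1)^{\oplus r}$. Both bundles have degree $d$, so it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twist}]
By Riemann--Roch,
$$\chi(\wedge^jM_L\otimes L\otimes\eta)=\binom rj\bigl(d-j(s+1)+1-g\bigr)=\binom rj(s+1)(i+1-j).$$
So we need only an upper bound for $h^0$. The space of pairs $[C,\eta]$ with $\eta$ of order $\ell$ is irreducible and finite over $\cM_g$, and $\sigma$ is proper. It therefore suffices to find one pair $[C,\eta]$ for which every $\mathfrak g^r_d$ is complete, base point free and satisfies the bound.

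Let $X$ consist of a line with elliptic tails attached at points $p_1,\ldots,p_g$. Let $\eta_0$ be trivial on the line and of order $\ell$ on each tail. Take $C$ to be the geometric generic fibre of a smoothing of $X$. As $X$ has compact type, $\eta_0$ deforms to a point $\eta$ of order $\ell$ on $C$. By \cite{EH1} the curve $C$ is Brill--Noether general, so every $L\in W^r_d(C)$ has exactly $r+1$ sections.

Fix such an $L$. After a base change and a resolution, the tails are replaced by curves $Y_1,\ldots,Y_g$, each a chain of rational curves ending in an elliptic curve. The bundle $L$ then extends to a line bundle $\mathcal L$ of degree $d$ on the line and of degree $0$ on all other components. Let $V$ be the limit of $H^0(L)$. By \cite{EH1}, $V$ restricts to a $\mathfrak g^r_d$ on the line satisfying the hypothesis of Lemma \ref{balanced}.

A section of $V$ which does not vanish at $p_a$ vanishes nowhere on $Y_a$. So $V$ generates $\mathcal L$ on the special fibre, and both $\mathcal L$ and the kernel bundle $M$ are trivial on each $Y_a$. Since $H^0(Y_a,\eta_0)=0$, a section of $\wedge^jM\otimes\mathcal L\otimes\eta_0$ vanishes on every $Y_a$. By Lemma \ref{balanced}, the space of such sections is
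$$H^0\bigl(\PP^1,\OO(d-j(s+1)-g)\bigr)^{\oplus\binom rj},$$
which has the required dimension. Semicontinuity gives the formula.

For $j=i+1$, both cohomology groups of $\wedge^{i+1}M_L\otimes L\otimes\eta$ vanish. Twisting the sequence
\begin{equation}\label{koszul}
0\to\wedge^{i+1}M_L\otimes L\to\wedge^{i+1}H^0(L)\otimes L\to\wedge^iM_L\otimes L^{\otimes2}\to0
\end{equation}
by $\eta$ shows that $\phi_\eta$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
We discard a subset of codimension $2$ from the locus of irreducible curves with at most one node. As in \cite[Section 2]{F2}, we may then assume that $\sigma$ is finite of degree $N$ and parametrizes globally generated line bundles with $r+1$ sections. Let $p$ be the universal curve, $\mathcal L$ a Poincar\'e bundle and $M_{\mathcal L}$ its kernel bundle. Put $\cV:=p_*\mathcal L$ and $\cN:=p_*(\omega_p\otimes\mathcal L^\vee)$. The classes in the formulas below do not depend on the choice of $\mathcal L$, and $GP=N\lambda-\sigma_*c_1(\cV\otimes\cN)$ by \cite[Section 3]{F2}.

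The bundle $\mathcal F:=\wedge^{i+1}M_{\mathcal L}\otimes\mathcal L$ has Euler characteristic $0$ on the fibres. From \eqref{koszul} and the isomorphism $\cA\cong(\wedge^{i+1}\cV\otimes\cV)/\wedge^{i+2}\cV$ we get
\begin{align*}
-c_1(Rp_*\mathcal F)&=c_1(\cB-\cA)+c_1\bigl(\wedge^{i+1}\cV\otimes\cN^\vee-\wedge^{i+2}\cV\bigr)\\
&=c_1(\cB-\cA)-\frac1{i+1}\binom ri\,c_1(\cV\otimes\cN).
\end{align*}
The second equality uses $r-i=s(i+2)$.

Pull $\mathcal F$ back to the universal Prym curve $f$, and let $\mathcal P$ be the Prym bundle. The theta divisor of $\mathcal F\otimes\mathcal P$ has class $-c_1\bigl(Rf_*(\mathcal F\otimes\mathcal P)\bigr)$, and by Theorem \ref{twist} it is an actual divisor. The class $-2c_1(\mathcal P)$ is that of the exceptional components, on which $\mathcal F$ and $\omega_f$ are trivial. Moreover $f_*\bigl(c_1(\mathcal P)^2\bigr)=-\frac12\delta_0^{\rm ram}$ (see \cite[Section 1]{FLu}). By Grothendieck--Riemann--Roch, twisting by $\mathcal P$ therefore adds $\frac14\binom r{i+1}\delta_0^{\rm ram}$ to $-c_1(Rf_*\mathcal F)$. Pushing forward to $\widetilde\cR_g$ gives the stated class.
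\end{proof}

\end{document}
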